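# A Slight Tilt Is Enough: Packing Rectangles into a Square is ∃ℝ-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of deciding whether given rectangles fit into a given square when rotations are allowed: the problem is complete for ∃ℝ, the class defined by the Existential Theory of the Reals. Abrahamsen, Miltzow, and Seiferth proved this for specially designed convex polygons with up to seven corners, but the case of rectangles remained open. Hardness persists when no piece may rotate by more than an arbitrarily small fixed angle, whereas the axis-parallel problem is in NP. We also show, unconditionally, that the coordinates of a packing may need exponentially many bits.

Most of the paper is devoted to one construction, modeled on the noncrossing linkages of Abel et al. It is a set of rectangles that can only be assembled into a rigid grid, inside which tiny motions evaluate a system of inequalities. By contrast, we show that packing disks into a square lies in NP relative to semidefinite feasibility.

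## 1 Introduction

| Pieces | Rotations | Packing into a square |
|---|---|---|
| Rectangles | multiples of 90° | NP-complete [13] |
| Convex polygons, at most 7 corners | arbitrary | ∃ℝ-complete [3] |
| Rectangles | arbitrary | **∃ℝ-complete** |
| Rectangles | at most a fixed angle $\alpha>0$ | **∃ℝ-hard** |
| Disks | irrelevant | **in $\mathrm{NP}^{\mathrm{SDP}}$** (NP-hard [9]) |

*Table 1: New results (bold) and earlier results (cited).*

It is natural to pack rectangles with their sides parallel to the container, but it is not always best. Five unit squares fit into a square of side $2+1/\sqrt2$ if one of them is turned by 45°. In 1975, Erdős and Graham [10] showed that very small rotations help too: slightly tilted stacks of unit squares can fill a large square with far less waste than any axis-parallel arrangement.

**Packing and the reals.** An axis-parallel packing has a short certificate, because the pieces can be pushed left and down until each coordinate is a sum of side lengths. That problem is NP-complete [13]. With rotations, the evident upper bound is ∃ℝ, the class of problems reducible to the solvability of polynomial equations and inequalities over the reals. This class contains NP and is contained in PSPACE [6]. A recent preprint places it in the counting hierarchy [16].

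Abrahamsen, Miltzow, and Seiferth [3] proved that packing convex polygons with at most seven corners into a square is ∃ℝ-complete. Their reduction depends on the freedom to design the pieces. Distinctive corner angles force each piece into its place, and specially shaped pieces do the arithmetic. Rectangles offer neither. To our knowledge, it has remained open whether rectangle packing is ∃ℝ-hard or lies in NP.

**Our results: only rectangles.** Table 1 compares our results with earlier ones. We prove the following.

1. Packing rectangles into a square is ∃ℝ-complete. It remains hard when all rotations are bounded by any fixed positive angle (Theorem 4.1).
2. Some packable instances have no packing whose coordinates are fractions of polynomial length (Theorem 4.2).
3. Packing disks into a square is in NP with an oracle for semidefinite feasibility (Theorem 5.1). So it is not ∃ℝ-hard unless all of ∃ℝ lies in that class.

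Our strategy comes from the work of Abel, Demaine, Demaine, Eisenstat, Lynch, and Schardl [1] on Kempe's Universality Theorem. They make a planar mechanism compute without collisions by letting it move very little. Gadgets sit in the cells of a rigid grid and communicate through its walls. A coarse tolerance excludes unintended configurations, and a much finer one guarantees that the intended ones exist. We build such a mechanism from loose rectangles, so the grid must be held together by the container alone.

Several other ideas are borrowed. Forcing the layout by leaving almost no free area is from [3], and rows and columns of pieces that slide through one another appear in [4]. Replacing exact arithmetic by second-order approximation at a doubly exponentially small scale is due to Miltzow and Schmiermann [15]. They assume exact addition, which our gadgets lack. In place of corner angles we use independent side lengths, in the spirit of Dehn [8], together with the network of a dissection [5]. Lubiw and Naredla [14] have applied the linkages of [1] to a different problem, the recognition of penny graphs.

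## 2 Description of the Main Construction

### 2.1 Definitions: Packings and Signed Systems

**Definition 2.1 (Packing).** An *instance* consists of a rational $S>0$ and a list of rectangles, called *pieces*, with rational side lengths. Numbers are written in binary. A *packing* places congruent copies of all pieces in $[0,S]^2$ with pairwise disjoint interiors. The *tilt* of a placed piece is the smallest angle by which it must be rotated to become axis-parallel.

**Definition 2.2 (Signed System).** A *literal* over the variables $z_1,\dots,z_n$ is one of the $2n$ expressions $\pm z_j$. A *signed system* is a list of inequalities
$$\sum_{\lambda\in\Lambda_i}\bigl(\lambda+k_{i,\lambda}\lambda^2\bigr)\le c_i,$$
where $\Lambda_i$ is a set of literals, $k_{i,\lambda}\in\{-1,0,1\}$, and $c_i\in\mathbb Q$. Its *pattern* consists of all these data except the $c_i$.

A set $\Lambda_i$ may contain both $z_j$ and $-z_j$. The linear terms then cancel, leaving any desired multiple $az_j^2$ with $a\in\{0,\pm1,\pm2\}$.

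**Definition 2.3 (Perturbation).** A *$C$-perturbation* of a signed system adds to each summand an error term $r_{i,\lambda}(\lambda)$, where $|r_{i,\lambda}(t)|\le C|t|^3$ for all $t$.

### 2.2 Specification of the Main Theorem

**Theorem 2.4 (Main Theorem).** *There is an absolute constant $C$ with the following property. From a pattern and a rational $\varepsilon>0$, one can compute a rational $\delta\in(0,\varepsilon)$. From any signed system $\Sigma$ with this pattern and all $|c_i|\le\delta$, one can then compute an instance $I$. Both computations take polynomial time, and for some $C$-perturbation $\Sigma'$ of $\Sigma$ the following hold.*

1. *(Existence.) If $\Sigma'$ has a solution in $[-\delta,\delta]^n$, then $I$ has a packing.*
2. *(Constraint.) Every packing of $I$ yields a solution $z\in[-\varepsilon,\varepsilon]^n$ of $\Sigma'$. After a symmetry of the square is applied, each $z_j$ is an affine function of one corner coordinate, with rational coefficients of polynomial length.*
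3. *(Small tilts.) In every packing of $I$, every piece has tilt at most $\varepsilon$. The packings in Part 1 rotate each piece by at most $\varepsilon$ from its given orientation.*

### 2.3 Roadmap

Section 3 shows that signed systems are hard to solve even under perturbation. Section 4 derives the results on rectangles from the statement of the Main Theorem. Section 5 treats disks. Section 6 proves the Main Theorem.

## 3 Preliminaries on ∃ℝ

We use two published results.

* The problem ETR-INV asks whether a system of equations of the forms $x_i=1$, $x_i+x_j=x_k$, and $x_ix_j=1$ has a solution in $[1/2,2]^m$. It is ∃ℝ-complete [2].
* Let a compact set be defined by non-strict polynomial inequalities of degree at most 2 with integer coefficients, of total description length $s$. If the minimum of a coordinate on this set is positive, then it is at least $2^{-2^{p(s)}}$, for a fixed polynomial $p$ [12].

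**Lemma 3.1 (Robust Hardness).** *For every $C$ there is a rational $\varepsilon>0$ with the following property. From an instance $\Phi$ of ETR-INV and a rational $\tau\in(0,\varepsilon]$, one can compute in polynomial time a signed system $\Sigma$ with all $|c_i|\le\tau$, whose pattern does not depend on $\tau$. For every $C$-perturbation $\Sigma'$ of $\Sigma$:*

* *if $\Phi$ is solvable, then $\Sigma'$ has a solution in $[-\tau,\tau]^n$;*
* *if $\Phi$ is not solvable, then $\Sigma'$ has no solution in $[-\varepsilon,\varepsilon]^n$.*

*Proof.* Implied constants depend only on $C$, and $\varepsilon$ is small in terms of them.

First homogenize $\Phi$. Take variables $u_j,u_j'$ for $0\le j\le m$, with $u_j=u_j'$, where $u_0$ plays the role of 1. Translate $\Phi$ as follows.

* The range of $x_j$ becomes $u_0\le u_j+u_j'$ and $u_j\le u_0+u_0'$.
* The equation $x_i=1$ becomes $u_i=u_0$.
* The equation $x_i+x_j=x_k$ becomes $u_i+u_j'=u_k$.
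* The equation $x_ix_j=1$ becomes $w=u_i+u_j'$ and $w^2=u_i^2+u_j'^2+2u_0^2$, with a new variable $w$.

Let $u$ be the vector of all these variables. Splitting equations gives inequalities $P(u)\le0$, each homogeneous of degree 1 or 2. They have a solution with $u_0=1$ exactly when $\Phi$ is solvable, and then $\|u\|_\infty\le4$.

Apply the bound of [12] to the coordinate $t$ on the set where $u_0=1$, $\|u\|_\infty\le5$, $0\le t\le200$, and all $P(u)\le t$. This gives a polynomially bounded $L$ such that, with $K=2^L$, an unsolvable $\Phi$ satisfies
$$\max_P P(u)\ge2^{-K}\quad\text{whenever }u_0=1\text{ and }\|u\|_\infty\le5.\tag{1}$$

Now add variables $a_0,\dots,a_L$ and $b_0,\dots,b_L$. Write $a=a_L$ and $b=b_L$, and identify $u_0$ with $a$. The system $\Sigma$ consists of
$$\tau^2\le a_0\le2\tau^2,\qquad a_i^2\le a_{i+1}\le2a_i^2,\tag{2}$$
$$\tau^5\le b_0\le2\tau^5,\qquad b_i^2\le b_{i+1}\le2b_i^2,\tag{3}$$
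$$P(u)-b\le0\quad\text{for every }P.\tag{4}$$
This is a signed system with at most nine summands per inequality.

Any solution of the perturbed (2) with entries in $[-\varepsilon,\varepsilon]$ has $\tau^2/2\le a_0\le3\tau^2$ and $a_i^2/2\le a_{i+1}\le3a_i^2$. The same reasoning applies to (3). By induction,
$$(\tau^2/4)^K\le a\le(9\tau^2)^K,\qquad(\tau^5/4)^K\le b\le(9\tau^5)^K,\tag{5}$$
and therefore
$$b/a^2\le(144\tau)^K,\qquad a^3/b\le(2916\tau)^K.\tag{6}$$

Suppose $\Phi$ is solvable. Choose each $a_i$ and $b_i$ in the middle of its interval in (2) and (3). These inequalities then survive the perturbation. Let $u$ be $a$ times a solution with $u_0=1$. The error in (4) is $O(a^3+b^3)$, which is at most $b$ by (6). All variables have absolute value at most $\tau$.

Conversely, take a solution of $\Sigma'$ in $[-\varepsilon,\varepsilon]^n$, and let $M=\|u\|_\infty$. Every $P(u)$ is at most $\Delta=2b+O(M^3)$. The linear inequalities give $M\le4a+6\Delta$. Since $M\le\varepsilon$ and $b\le a/100$, it follows that $M\le5a$. By homogeneity, (5), and (6),
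$$P(u/a)\le\Delta/a^2\le2(144\tau)^K+O\bigl((9\tau^2)^K\bigr)<2^{-K}$$
for every $P$. By (1), $\Phi$ is solvable. ∎

## 4 Hardness of Packing Rectangles

**Theorem 4.1 (Hardness of Rectangle Packing).** *Deciding whether given rectangles can be packed into a given square is ∃ℝ-complete. For every fixed $\alpha>0$, it remains ∃ℝ-hard if each piece may be rotated by at most $\alpha$.*

*Proof.* For membership, introduce variables for the position of each piece, for the sine and cosine of its angle, and for a separating line between each pair of pieces.

For hardness, let $C$ be the constant of the Main Theorem. Take $\varepsilon$ from Lemma 3.1, decreased if necessary so that $\varepsilon\le\alpha$. Given $\Phi$, compute the pattern of Lemma 3.1 and obtain $\delta$ from the Main Theorem. Set $\tau=\delta$, and construct $\Sigma$ and then $I$. By Parts 1 and 2, $I$ has a packing exactly when $\Phi$ is solvable. Part 3 gives the second claim. ∎

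Strip packing, bin packing, and knapsack for freely rotating rectangles contain this problem as a special case, so they are ∃ℝ-hard as well.

**Theorem 4.2 (Exponential Precision).** *For every $L$ there is a packable instance of size $\operatorname{poly}(L)$ such that, in every packing, some corner coordinate is irrational or has a denominator with at least $2^L-\operatorname{poly}(L)$ bits.*

*Proof.* Apply the Main Theorem to the system (2) alone, with $\varepsilon$ as above and $\tau=\delta$. By the proof of Lemma 3.1, a packing exists, and every packing gives $0<a_L\le2^{-2^L}$. By Part 2, $a_L$ is an affine function of a corner coordinate with coefficients of polynomial length. ∎

## 5 Packing Disks

The inequalities (2) use constraints that curve in both directions. Disks in a square supply only one direction, and this leads to an upper bound. Let SDP denote the problem of deciding exactly whether a linear matrix inequality with rational coefficients is feasible. The linearization below is classical in reverse convex programming [11] and in the rigidity theory of packings [7].

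**Theorem 5.1.** *Deciding whether disks with given rational radii can be packed into a given square is in $\mathrm{NP}^{\mathrm{SDP}}$.*

*Proof.* The packings form a compact set $F=\{x\in\mathbb R^n: g_1(x),\dots,g_m(x)\ge0\}$, where each $g_i$ is affine or is a squared distance minus a constant. Each $g_i$ is convex. So for $p\in F$, the polyhedron
$$\Pi_p=\{x: g_i(p)+\nabla g_i(p)\cdot(x-p)\ge0\text{ for all }i\}$$
is contained in $F$.

An extreme point $p$ of the convex hull of $F$ is therefore a vertex of $\Pi_p$, and hence a nonsingular solution of $n$ of the equations $g_i=0$. By Bézout's theorem there are at most $2^{m+n}$ such points. For some positive integer $t\le n4^{m+n}$, the vector $c=(1,t,\dots,t^{n-1})$ has distinct inner products with them.

The algorithm guesses $t$ and a set $A$ of indices. Let $\mathcal K$ be the set of pairs $(x,\mu)$ with $\mu\ge0$, with $g_i(x)\le0$ for $i\in A$, and with
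$$\sum_{i\in A}\mu_ig_i(y)+c\cdot(x-y)\ge0\quad\text{for all }y\in\mathbb R^n.\tag{7}$$
The algorithm accepts if $\mathcal K$ is nonempty and, for every $j$, no point of $\mathcal K$ has $g_j(x)<0$. Acceptance implies $F\ne\emptyset$.

These tests are SDP queries. Condition (7) says that a quadratic polynomial in $y$ has a positive semidefinite coefficient matrix. The condition $g_j(x)<0$ can be written as $g_j(x)+s\le0$ and $\left(\begin{smallmatrix}s&1\\1&s'\end{smallmatrix}\right)\succeq0$, with new variables $s,s'$.

Suppose $F\ne\emptyset$. Choose $t$ as above, so that $c\cdot x$ has a unique minimizer $p$ on $F$, and let $A=\{i:g_i(p)=0\}$. Since $\Pi_p\subseteq F$, we have $c\cdot v>0$ for every $v\ne0$ with $\nabla g_i(p)\cdot v\ge0$ for all $i\in A$. Farkas's lemma gives $c=\sum_{i\in A}\mu_i\nabla g_i(p)$ with $\mu\ge0$, and then $(p,\mu)\in\mathcal K$ by convexity.

For any $(x,\mu')\in\mathcal K$, convexity gives $\nabla g_i(p)\cdot(p-x)\ge0$ for $i\in A$. Taking $y=p$ in (7) gives $c\cdot(p-x)\le0$. Thus $x=p$, and the algorithm accepts. ∎

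## 6 Blueprints and the Main Construction

### 6.1 Defining Blueprints

We call the four sides of the container *walls*.

**Definition 6.1 (Blueprint).** A *blueprint* is a set of at least three axis-parallel rectangles, called *parts*, with integer coordinates and disjoint interiors in a square $[0,S]^2$, $S\in\mathbb N$. It must satisfy two conditions.

* **(B1)** If a part meets another part or a wall, then their intersection is a full side of one of them and lies in the relative interior of a side of the other.
* **(B2)** The touching graph of parts and walls has no 4-cycle other than the four walls.

**Definition 6.2 (Prime and Generic Tilings).** A *tiling* is a dissection of $[0,S]^2$ into $N\ge3$ axis-parallel rectangles, called *tiles*. Its *segments* are the maximal line segments in the union of the tile boundaries. The *coordinate* of a vertical or horizontal segment is its $x$- or $y$-coordinate, respectively. A *cross* is a common corner of four tiles.

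A tiling is *prime* if it has no cross, and the only rectangles that are unions of tiles are single tiles and the whole square. It is *generic* if $S$ and the coordinates of the non-wall segments, one number for each segment, satisfy no nontrivial linear relation with integer coefficients of absolute value at most $N+1$.

### 6.2 Overview of Strategy and Parameters

We draw a grid as a blueprint and fill the remaining space to obtain a prime, generic tiling. Such a tiling can be assembled in only one way (Section 6.3). This remains approximately true when its tiles are changed very slightly (Section 6.4). We change them just enough to let certain parts, the *beams*, rotate. Each beam converts a vertical push into a horizontal one (Section 6.5), and each row of beams adds up one inequality (Section 6.6).

The parameters are chosen in the order
$$\varepsilon\gg\eta\gg\theta_0\gg\delta.$$
Here $\varepsilon$ bounds how far any packing can stray from the tiling, $\eta$ bounds the changes in side lengths, $\theta_0$ is the resting tilt of the beams, and $\delta$ bounds the motions that we need to realize. All have polynomial bit length. Implied constants in this section are absolute, and we may assume that $\varepsilon$ is below any given absolute constant.

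### 6.3 Tilings That Can Be Assembled in Only One Way

**Lemma 6.3 (Filling).** *In time polynomial in $S$, a blueprint can be completed to a prime tiling by adding rectangles, called fillers, with coordinates in $\frac1{200}\mathbb Z$.*

*Proof.* Consider the Pythagorean tiling of the plane by squares of sides $1/50$ and $1/100$. It has no crosses, and its maximal segments have length $3/100$. Translate it so that all its coordinates are odd multiples of $1/200$.

Intersect each of its squares with the free space of the blueprint. By (B1), a nonempty intersection is a rectangle, or an L-shape around a corner of a part. Cut each L-shape in two by prolonging one side of that part. The result is a tiling without crosses.

Let $R$ be a rectangle that is a union of tiles and contains a part. Its sides have length at least 1, so they lie on integer lines, and its corners are integer points. The prolongations have length less than $1/50$, so the boundary of $R$ is covered by walls and sides of parts. By (B1), collinear sides that meet are nested. Hence each side of $R$ lies in a single wall or in a single side of a part. Call that wall or part its *owner*.

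If one part owns two sides of $R$, then $R$ is contained in that part and equals it. Otherwise the four owners form a 4-cycle, and $R$ is the whole square by (B2).

Finally, as long as two or more fillers form a rectangle, merge them. This creates no cross and no new rectangular union. ∎

For a tiling $\mathcal T$, define a directed graph $G_x$ as in [5]. Its vertices are the vertical segments. Each tile gives an edge from its left side to its right side, whose *length* is the width of the tile. One extra edge $e$, of length $S$, leads from the left wall to the right wall. Define $G_y$ in the same way from the horizontal segments.

**Lemma 6.4.** *If $\mathcal T$ is prime, then $G_x$ and $G_y$ are simple and 3-connected.*

*Proof.* Let $A$ be a nonempty set of edges of $G_x$ with $e\notin A$. Call a vertex *shared* if it is incident to an edge in $A$ and to an edge outside $A$. It suffices to show that there are at least two shared vertices, and at least three unless $A$ consists of one tile or of all tiles.

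A horizontal line that avoids the horizontal segments traces a directed path between the ends of $e$. Every maximal run of edges of $A$ on this path begins and ends at shared vertices. So there are at least two.

Suppose there are exactly two, $u$ and $v$, with coordinates $x_u<x_v$. Every run then goes from $u$ to $v$. So the tiles of $A$ cover exactly a set $[x_u,x_v]\times Y$, where $Y$ is a union of intervals within the vertical ranges of both $u$ and $v$. No tile crosses the boundary of $R=[x_u,x_v]\times\operatorname{conv}Y$, so $R$ is one tile or the whole square.

In the first case $|A|=1$. In the second case, either $A$ contains all tiles or there is a horizontal segment running from wall to wall through the interior. Such a segment contradicts primality, because $N\ge3$. ∎

We use Whitney's theorem [17] in the following form. Let $G$ be a simple 3-connected graph and $G'$ a graph without isolated vertices. Then any bijection of their edges that preserves cycles in both directions is induced by an isomorphism.

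**Lemma 6.5 (Uniqueness).** *Let $\mathcal T$ be prime and generic. Let $\mathcal T'$ be a tiling of the same square by the same tiles, with quarter turns allowed. Then a symmetry of the square carries every tile from its position in $\mathcal T'$ to its position in $\mathcal T$.*

*Proof.* We first rule out mixed orientations. Take a horizontal line that avoids the horizontal segments of $\mathcal T'$. Let $U$ and $V$ be the sets of unturned and turned tiles that it meets. The original widths in $U$ and the original heights in $V$ add up to $S$.

Write this equation in the coordinates of $\mathcal T$. By genericity, $U$ has equal in-degree and out-degree at every non-wall vertex of $G_x$. So $U$ is a union of edge-disjoint paths from wall to wall, each of length $S$. The same holds for $V$ in $G_y$. Hence $U$ or $V$ is empty.

The same argument applies to vertical lines. Any two tiles can be connected by one horizontal and one vertical line meeting inside a tile. So all tiles are turned or none is. After a diagonal reflection we may assume that none is.

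Let $G_x',G_y'$ be the graphs of $\mathcal T'$. A cycle of $G_x'$ gives a signed sum of edge lengths equal to zero. By genericity, the same signed set of edges is a circulation in $G_x$. Writing $Z$ for the real cycle space, we obtain
$$Z(G_x')\subseteq Z(G_x),\qquad Z(G_y')\subseteq Z(G_y).\tag{8}$$

Now count the $4N$ tile corners in a tiling with $q$ crosses. Four lie at the corners of the square, four lie at each cross, and two lie at each end of a non-wall segment. So there are $N+3-q$ segments, including the walls. Both graphs are connected and have $N+1$ edges, so the dimensions of their cycle spaces add up to $N+1+q$. Since $\mathcal T$ has no cross, equality holds in (8).

By Lemma 6.4 and Whitney's theorem, the identity on edges is induced by an isomorphism of the undirected graphs $G_x$ and $G_x'$. Their signed cycles agree, and any two edges lie on a common cycle. So the isomorphism preserves all edge directions or reverses all of them.

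The edge lengths determine the coordinates of the vertices, starting from the ends of $e$. Thus the $x$-ranges of all tiles agree in the two tilings, possibly after the reflection $x\mapsto S-x$. The same holds for $y$. ∎

### 6.4 Packings Stay Close to Tilings

**Lemma 6.6 (Stability).** *Let $N$ tiles with integer sides have total area $S^2$, where $S\in\mathbb N$, and let $0<\nu\le1/100$ be rational. One can compute in polynomial time a rational $\eta\in(0,\nu)$ with the following property. Suppose pieces whose side lengths differ from those of the tiles by at most $\eta$ are packed into $[0,S]^2$. Then the tiles can be arranged in a tiling such that the corners of each piece are within $\nu$ of the corresponding corners of its tile.*

*Proof.* Let $c$ be a large absolute constant. Put $\nu_j=\nu(cS)^{j-N}$ and $\eta=\nu_0^2/(4NS)$. The uncovered area is at most $2NS\eta<\nu_0^2$.

Suppose that $j<N$ pieces are *matched*: their tiles have been placed in the square with integer corners and disjoint interiors, and corresponding corners are within $\nu_j$. Let $U$ be the union of the remaining unit cells.

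Every unmatched piece lies within distance $6\nu_j$ of $U$. Indeed, each of its points is within $6\nu_j$ of the center of a disk of radius $3\nu_j$ contained in the piece. If that center were in a placed tile, the disk would overlap the matched piece.

Put the origin at the leftmost of the lowest points of $U$. Within distance less than 1 of the origin, $U$ coincides with the positive quadrant. The open square $(\nu_j,2\nu_j)^2$ meets no matched piece and is too large to be uncovered. So it contains a point $p$ of an unmatched piece $R$. All points of $R$ within distance $1/2$ of the origin have both coordinates at least $-6\nu_j$.

Choose orthonormal vectors $u,v$ along the sides of $R$ such that $p+u/3$ and $p+v/3$ lie in $R$. All coordinates of $u$ and $v$ are at least $-O(\nu_j)$. So, after possibly exchanging them, $u$ and $v$ are within $O(\nu_j)$ of $(1,0)$ and $(0,1)$. It follows that $R$ extends only $O(\nu_j)$ from $p$ in the directions $-u$ and $-v$. Hence a corner of $R$ is within $O(\nu_j)$ of the origin.

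Place the tile of $R$ with its lower left corner at the origin, oriented like $R$. Corresponding corners are within $O(S\nu_j)\le\nu_{j+1}$. This tile lies in $U$, since otherwise it would contain a whole unit cell outside $U$. So $j+1$ pieces are matched. When all are matched, the tiles fill the square, by area. ∎

### 6.5 The Beam Gadget

A *beam* is a rectangle of width $\ell'$ and height $h'$, rotated counterclockwise by a small angle $\theta$. The $x$-coordinate of its lower right corner exceeds that of its upper left corner by
$$W(\theta)=\ell'\cos\theta+h'\sin\theta.$$

Let $P$ be a point on or below the line through its bottom side. Let $P'$ be a point on or above the line through its top side, at horizontal distance $D'$ to the left of $P$. Then $(P'-P)\cdot(-\sin\theta,\cos\theta)\ge h'$. So $P'$ is higher than $P$ by at least
$$H(\theta)=\frac{h'-D'\sin\theta}{\cos\theta},$$
with equality when both points lie on their lines. Moving $P$ and $P'$ toward each other vertically therefore turns the beam and makes it wider.

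**Lemma 6.7 (Beam Gadget).** *Let $k\in\{-1,0,1\}$, let $\sigma$ and $D$ be rationals within $10^{-3}$ of 2, and put*
$$h=\sigma D,\qquad\ell=\sigma^2D-kD^2/2.\tag{9}$$
*Let $\theta_0>0$ be sufficiently small, with rational sine and cosine. Then one can compute rationals $\ell',h',D'$ within $O(\theta_0)$ of $\ell,h,D$ such that, on a fixed neighborhood of 0, $W$ is strictly increasing and $H$ is strictly decreasing. Moreover, the equations*
$$H(\theta_0)-H(\theta)=4\sigma t,\qquad W(\theta)-W(\theta_0)=4\sigma^2\psi(t)\tag{10}$$
*define, on a fixed neighborhood of 0, a smooth and strictly increasing function*
$$\psi(t)=t+kt^2+O(|t|^3).$$

*Proof.* Write dots for derivatives at $\theta_0$, and require
$$-\dot H=D,\qquad\dot W=\sigma D,\qquad\ddot W+\sigma\ddot H=kD^2/2.$$
These are three linear equations in $\ell',h',D'$ with rational coefficients. For $\theta_0=0$ they read
$$D'=D,\qquad h'=\sigma D,\qquad\sigma h'-\ell'=kD^2/2.$$
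This system is nonsingular, with solution $(\ell,h,D)$. So for small $\theta_0$ the solution exists and differs from this one by $O(\theta_0)$. Monotonicity follows.

Write $W(\theta)-W(\theta_0)=\varphi\bigl(H(\theta_0)-H(\theta)\bigr)$. The chain rule gives $\varphi'(0)=\sigma$ and $\varphi''(0)=k/2$. Hence $\psi(t)=\varphi(4\sigma t)/(4\sigma^2)$ has the stated expansion. The neighborhoods and the error bound are uniform, because all parameters range over a compact set. ∎

We call $k$ the *type* of the beam and $\psi$ its *response*.

### 6.6 Combining the Gadgets

**Step 1: Grid.** We lay out horizontal *rows* and vertical *columns*, spaced 20 apart and at least 20 from the parallel walls, in a square of polynomial integer side $S$. All rows run from wall to wall.

* There is one *middle row*.
* Above it there is a *sum row* for each inequality $i$. This row has one *term* for each $\lambda\in\Lambda_i$, of type $k_{i,\lambda}$.
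* Below it there is a sum row for each variable $z_j$. This row has two terms of type 0, for the literals $z_j$ and $-z_j$.
* Each sum row has its own two *frame rows*, immediately above and below it. The middle row also counts as a frame row.

Each term has its own *signal column*, which runs from the middle row, through the row of the term, to the top or bottom wall. The signal columns of each literal are consecutive and form its *band*. Between consecutive bands there is a *frame column*, running from wall to wall.

**Step 2: Parts.** Wherever a row meets a column, place a *hub*, the square $[-4,4]^2$ centered at that point. Then make two kinds of replacements.

* In the middle row, replace the hubs in the band of each literal $\lambda$ by their convex hull. This is the *bar* of $\lambda$.
* For each term of type $k$, use coordinates centered where its column meets its row. Replace the hub there by the *beam* $[-4+k,4-k]\times[-2,2]$. Replace the hub below it by the *lower pin* $[1,2]\times[-24,-2]$, and the hub above it by the *upper pin* $[-2,-1]\times[2,24]$.

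Along each row and column, fill every gap between consecutive parts, or between a part and a wall, with a *link*. This is a rectangle of thickness 6 centered on that row or column.

These parts form a blueprint. For (B1), the contacts are as follows.

* The vertical sides of a beam lie inside the ends of its two links.
* One short side of a pin lies inside a side of its beam, and the other lies inside the end of a vertical link.
* Every other end of a link lies inside a wall or a side of a hub, bar, or pin.

For (B2), each link touches exactly two objects, neither of them a link, and no two links join the same pair. The only other contacts are between a beam and its pins and between adjacent walls. No link joins the two pins of a beam or two walls. So the walls form the only 4-cycle.

**Step 3: Fill and make generic.** Complete the blueprint by Lemma 6.3. We now move the segments slightly. Six segments matter for each beam: those containing its four sides, the left side of its lower pin, and the right side of its upper pin. Over all beams, these segments are distinct.

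Introduce indeterminates $s_1,\dots,s_q$, each used once in what follows. Set $\sigma=2+s_1$, and give each beam its own value $D=2+s_j$. Define $h$ and $\ell$ by (9). For each beam, require that

* its right side is $\ell$ to the right of its left side;
* its top side is $h$ above its bottom side;
* the left side of its lower pin is $D$ to the right of the right side of its upper pin.

This determines three segments per beam. Shift every other non-wall segment by its own indeterminate. At $s=0$ we recover the original tiling.

The constant $S$ and the segment coordinates are linearly independent polynomials. Indeed, an invertible linear change turns them into $S$, the independently shifted coordinates, and the three polynomials $D$, $\sigma D$, and $\sigma^2D-kD^2/2$ for each beam. So each linear combination considered in Definition 6.2 is a nonzero polynomial in $s$ of degree at most 3. Its coefficients lie in $\frac1{200}\mathbb Z$ and are polynomially bounded.

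Substitute $s_j=B^{-e_j}$, where $e_j=j+j^2J+j^3J^2$ and $J=3q^3+1$. Three power sums determine a multiset of at most three positive integers, so distinct monomials become distinct powers of $B$. For a sufficiently large, polynomially bounded integer $B$, none of these polynomials vanishes.

We also take $B$ so large that $\sigma$, the values $D$, and all coordinates change by less than $10^{-3}$. There are no crosses, so the junctions along each segment keep their order. We obtain a prime, generic tiling $\mathcal T$ whose coordinates have a common denominator $Q$ of polynomial length.

Apply Lemma 6.6 to the tiles scaled by $Q$, with $\nu=\varepsilon/100$, and then apply Lemma 6.5. Scaling back, we obtain $\eta<\varepsilon/(100Q)$ with the following property.

> $(\ast)$ If all side lengths are changed by at most $\eta$, then in every packing, after a symmetry of the square, every corner is within $\varepsilon/(100Q)$ of its position in $\mathcal T$.

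**Step 4: Tilt the beams.** Let $\tan(\theta_0/2)=\eta/c$, for a large absolute integer constant $c$. For each beam, take $\ell',h',D'$ from Lemma 6.7. Let $P$ be the upper left corner of its lower pin and $P'$ the lower right corner of its upper pin. Make the following changes.

1. Replace the beam by an $\ell'\times h'$ rectangle with the same center, rotated by $\theta_0$.
2. Move the left side of the lower pin, together with the end of the link resting on it, so that $P$ is $D'$ to the right of $P'$.
3. Move the top of the lower pin and the bottom of the upper pin so that $P$ and $P'$ lie on the bottom and top sides of the beam.
4. Move the facing ends of the two adjacent links so that they touch the upper left and lower right corners of the beam.

Every corner moves by $O(\theta_0)$, which is at most $\eta/8$. We call the resulting positions the *rest positions*. Also move each side of every filler inward by $\eta/2$.

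**Step 5: Right-hand sides.** Let $\delta=\eta/(c^2n)$. Given the numbers $c_i$ with $|c_i|\le\delta$, move the right end of the last link in sum row $i$ to the left by $4\sigma^2c_i$. For $c_i<0$ this lengthens the link. The lower sum rows are unchanged, and we regard their right-hand sides as 0.

The parts and fillers are the pieces of the instance $I$. Their side lengths are rational, can be computed in polynomial time, and differ from those in $\mathcal T$ by at most $\eta$.

### 6.7 Proof of the Main Theorem

Measure the upward displacement of the bar of $\lambda$ as $4\sigma t_\lambda$. Let $\psi_{i,\lambda}$ be the responses of the beams in upper sum row $i$. Let $\psi_j^+$ and $\psi_j^-$ be those in lower sum row $j$. We will show that packings correspond to solutions of
$$\sum_{\lambda\in\Lambda_i}\psi_{i,\lambda}(t_\lambda)\le c_i,\tag{11}$$
$$\psi_j^+(-t_{z_j})+\psi_j^-(-t_{-z_j})\le0.\tag{12}$$

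By Lemma 6.7, for small arguments (12) is equivalent to $t_{-z_j}\ge f_j(t_{z_j})$, for a function $f_j(t)=-t+O(|t|^3)$. Define $\Sigma'$ by substituting
$$t_{z_j}=z_j,\qquad t_{-z_j}=f_j(z_j)\tag{13}$$
into (11). Outside a fixed neighborhood of 0, set the error terms to zero. Then $\Sigma'$ is a $C$-perturbation of $\Sigma$ for an absolute constant $C$.

A small solution of $\Sigma'$ gives a solution of (11) and (12) through (13). Conversely, a small solution of (11) and (12) gives the solution $z_j=t_{z_j}$ of $\Sigma'$, because the responses are increasing.

*Constraint.* Take any packing and normalize it by $(\ast)$. All tiles have sides at least $1/Q$, so all tilts are at most $\varepsilon$. We repeatedly use one observation. If a line crosses two opposite sides of a rectangle that are $w$ apart, then its chord has length at least $w$, with equality only if the line is perpendicular to those sides.

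The center line of a frame row crosses the left and right sides of each part in that row, in the original order. The widths of these parts add up to exactly $S$. So they are all axis-parallel and have their rest $x$-coordinates. This applies in particular to all bars and pins. Thus the $t_\lambda$ are well defined, with $|t_\lambda|\le\varepsilon$, and each $P$ is exactly $D'$ to the right of its $P'$. In the same way, every hub in a frame column is axis-parallel.

Consider a beam in the band of $\lambda$, at angle $\theta$. Follow its signal column downward from the lower pin, along the vertical line through the middle of that pin. Likewise follow it upward from the upper pin. One line reaches the bar and the other reaches a wall. Both cross the top and bottom sides of all parts in between.

Adding chord lengths shows that $P'$ is higher than $P$ by at most $H(\theta_0)-4\sigma t$. Here $t=t_\lambda$ if the beam is above the middle row, and $t=-t_\lambda$ if it is below.

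The points $P$ and $P'$ are close to interior points of the bottom and top sides of the beam, and they are not inside the beam. So Section 6.5 gives $H(\theta)\le H(\theta_0)-4\sigma t$. By monotonicity and (10),
$$W(\theta)-W(\theta_0)\ge4\sigma^2\psi(t).\tag{14}$$

Now fix a sum row, with right-hand side $c_i$. Let $\xi_1,\dots,\xi_{2n-1}$ be the rightward displacements of its hubs in the frame columns. Put $\xi_0=0$ and $\xi_{2n}=4\sigma^2c_i$, which accounts for the walls and for Step 5. Each band contains at most one beam of this row.

If band $b$ contains none, then the chords on the center line give $\xi_b-\xi_{b-1}\ge0$. If it contains one, follow a horizontal line to the left from the upper left corner of the beam, and another to the right from its lower right corner. These lines are about 2 from the center line, while links and hubs extend about 3 or more to either side. So the lines cross the left and right sides of all parts up to the next frame column or wall. Adding chord lengths gives
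$$\xi_b-\xi_{b-1}\ge W(\theta)-W(\theta_0).$$
Summing over $b$ and using (14) yields (11) or (12). This proves Part 2.

*Existence.* Let $z\in[-\delta,\delta]^n$ solve $\Sigma'$, and define the $t_\lambda$ by (13). Start from the rest positions and make three motions.

1. Move the bar of $\lambda$ up by $4\sigma t_\lambda$. In each of its signal columns, do the same to all parts between the bar and the beam.
2. In each sum row, move every part other than a beam to the right by the sum of $4\sigma^2\psi(t)$ over the beams to its left. Here $t=\pm t_\lambda$ as above.
3. Rotate each beam to the angle $\theta$ given by (10), with its bottom and top sides passing through $P$ and $P'$. Slide it along these sides until its upper left corner touches the link on its left. By (10), its lower right corner then touches the link on its right.

All these motions have size $O(n\delta)=O(\eta/c^2)$. For large $c$, every beam therefore still has $\theta>0$, and every part is within $\eta/4$ of its tile. Parts cannot overlap the shrunken fillers, nor can they reach parts or walls that they do not touch in the blueprint. It remains to check the contacts of the blueprint.

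Two touching parts, neither of them a beam, have moved equally in the direction perpendicular to their common side. Because $\theta>0$, the upper left and lower right corners of a beam are its leftmost and rightmost points, so it does not overlap its links. For the same reason, the lower pin lies below the line through the bottom of the beam, and the upper pin lies above the line through its top.

The last link of a sum row stays inside the square by (11) or (12). No other part that touches a wall moves perpendicular to that wall. So we have a packing, which proves Part 1. Only the beams are rotated, by $O(\theta_0)\le\varepsilon$. Together with the tilt bound above, this proves Part 3. ∎

## 7 Open Problems

Is packing *squares* into a square ∃ℝ-complete? Lemma 6.5 depends on choosing widths and heights independently, so a different way to force the layout is needed. The same question can be asked for triangles and for congruent pieces.

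Our side lengths have polynomially many bits. Does rectangle packing remain ∃ℝ-hard when they are integers written in unary?

Theorem 5.1 does not settle the complexity of disk packing, because it is not known whether ∃ℝ is contained in $\mathrm{NP}^{\mathrm{SDP}}$. Is disk packing at least as hard as semidefinite feasibility?
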